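\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Elog}{E_{\mathrm{log}}}

\begin{document}

\title{A Short Proof of the Kelvin--Hicks Formula for Energy--Casimir Maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Woo recently studied the vortex rings that maximize kinetic energy under constraints on the impulse and on an $L^p$ Casimir. They proved that, as $p\to1^+$, these rings become thin, their cores approach an optimizer of the logarithmic Hardy--Littlewood--Sobolev inequality, and their speeds obey the Kelvin--Hicks formula with the constant $-1$. We give a short proof of this theorem, including the existence of maximizers for $p$ near $1$. By cutting a maximizer along a circle and averaging over the radius, we show directly that its core is exponentially small. All the asymptotics then follow from one formula for the energy of a thin ring. The proof uses no concentration--compactness, Poho\v{z}aev identity, symmetrization, or connectedness of the core, and it gives a rate in each limit. In particular,
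\[
W_p=\frac{\Gamma_p}{4\pi R_p}\left(\log\frac{8R_p}{\epsilon_p}-1+O(p-1)\right).
\]
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kelvin--Hicks formula}
A thin vortex ring in an ideal fluid, with circulation $\Gamma$, radius $R$, and core size $\epsilon$, moves at the speed
\[
W=\frac{\Gamma}{4\pi R}\left(\log\frac{8R}{\epsilon}+\mathrm{const.}+o(1)\right).
\]
The constant depends on the distribution of vorticity in the core and equals $-1/4$ for a uniform core \cite[Art.~163]{Lamb}, \cite{Fra70,Saf70}. Rigorous constructions of thin steady rings usually start from a given small parameter and a given circulation \cite{Fra70,FT81,dVVS13}. Abe and Woo \cite{AW} found a variational problem that selects $\Gamma$, $R$, $\epsilon$, and the core profile by itself, and they proved the formula for its maximizers. The purpose of this paper is to give a simpler proof of their theorem.

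\subsection{Energy--Casimir principle}
We write $X=(z,r)$ and $Y=(z',r')$ for points of $\R^2_+=\{r>0\}$, and extend functions on $\R^2_+$ by zero to $\R^2$. An axisymmetric flow without swirl is described by its relative vorticity $\zeta$, or by $\omega=r\zeta$. Its stream function is $\psi(X)=\int G(X,Y)\omega(Y)\,dY$, where
\begin{equation}\label{eq:G}
G(X,Y)=\frac{\sqrt{rr'}}{2\pi}F\left(\frac{|X-Y|^2}{rr'}\right),\qquad
F(s)=\int_0^\pi\frac{\cos\vartheta\,d\vartheta}{\sqrt{2(1-\cos\vartheta)+s}}.
\end{equation}
For $\zeta\ge0$ and $1<p<\infty$, the energy, impulse, Casimir, and circulation are
\[
E[\zeta]=\pi\int\psi\omega\,dX,\quad
P[\zeta]=2\pi\int r^3\zeta\,dX,\quad
Q_p^p[\zeta]=2\pi\int r\zeta^p\,dX,\quad
\Gamma[\zeta]=\int\omega\,dX.
\]
The problem of \cite{AW} is
\begin{equation}\label{eq:Ip}
I_p=\sup\{E[\zeta]:\ \zeta\ge0,\ P[\zeta]\le1,\ Q_p[\zeta]\le1\},
\end{equation}
and $S_p$ denotes its set of maximizers.

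We call $\zeta\ge0$ \emph{admissible} if $0<P[\zeta],Q_p[\zeta]<\infty$. The scaling $\zeta\mapsto k\zeta(\lambda\,\cdot)$ multiplies $E$, $P$, and $Q_p$ by $k^2\lambda^{-7}$, $k\lambda^{-5}$, and $k\lambda^{-3/p}$. Hence it preserves the quotient
\[
\mathscr E_p=\frac{E}{P^{\alpha_p}Q_p^{\beta_p}},\qquad
\alpha_p=\frac{7p-6}{5p-3},\quad \beta_p=\frac{3p}{5p-3},
\]
and every admissible function can be rescaled so that $P=Q_p=1$. It follows that $I_p=\sup\mathscr E_p$. If $I_p$ is finite, $S_p$ consists of the maximizers of $\mathscr E_p$ with $P=Q_p=1$.

\subsection{Main results}
For a probability density $\eta$ on $\R^2$, we set
\begin{gather*}
\Elog[\eta]=\iint\log\frac1{|X-Y|}\,\eta(X)\eta(Y)\,dXdY,\qquad
U[\eta]=1+\log\pi-2\Elog[\eta],\\
S[\eta]=-\int\eta\log\eta\,dX,\qquad H[\eta]=U[\eta]-S[\eta],\qquad
\epsilon[\eta]=\frac{e^{S[\eta]/2}}{e\sqrt\pi}.
\end{gather*}
Let $\omega_*(X)=\pi^{-1}(1+|X|^2)^{-2}$, and let $\mathcal S_*$ be the set of densities $s^{-2}\omega_*((\cdot-X_0)/s)$ with $s>0$ and $X_0\in\R^2$. The logarithmic Hardy--Littlewood--Sobolev (log-HLS) inequality \cite{CL92,Bec93}, in the stable form of Carlen \cite[Theorem 1.3]{Car}, states that
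\begin{equation}\label{eq:logHLS}
H[\eta]\ge\frac18\inf_{g\in\mathcal S_*}\|\eta-g\|_{L^1(\R^2)}^2
\end{equation}
for every probability density $\eta$ with $\int\eta\log(e+|X|^2)\,dX<\infty$. Apart from textbook analysis, we quote only \eqref{eq:logHLS} and the classical expansion \cite[proof of Lemma 2.7]{FS15}
\begin{equation}\label{eq:F}
F(s)=\log\frac8{\sqrt s}-2+O(s|\log s|)\quad\text{as }s\to0.
\end{equation}
Both are also used in \cite{AW}.

\begin{theorem}[Core profile and traveling speed]\label{t:main}
There exists $p_0>1$ such that the following holds for $1<p\le p_0$. The supremum $I_p$ is finite and attained. Every $\zeta_p\in S_p$ is bounded, has compact support in $\R^2_+$, and generates a vortex ring traveling at the speed $W_p=2\alpha_pI_p$. Set
\[
\Gamma_p=\Gamma[\zeta_p],\qquad \hat\omega_p=\frac{r\zeta_p}{\Gamma_p},\qquad
R_p=(2\pi\Gamma_p)^{-1/2},\qquad \epsilon_p=\epsilon[\hat\omega_p].
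\]
Then the statements below hold with absolute constants.

\medskip\noindent
(i) (Core-scale asymptotics).
\begin{align}
R_p&=e^{1/3}\left[1+\left(\frac32-\log(8\sqrt2\pi)\right)(p-1)+O\big((p-1)^2\big)\right],\label{eq:Rp}\\
\epsilon_p&=\frac8{e^3}\exp\left(-\frac1{3(p-1)}\right)\big(1+O(p-1)\big).\label{eq:epsp}
\end{align}

\noindent
(ii) (Core-profile convergence).
\begin{equation}\label{eq:Hp}
\frac18\inf_{g\in\mathcal S_*}\|\hat\omega_p-g\|_{L^1(\R^2)}^2\le H[\hat\omega_p]\le C(p-1).
\end{equation}
Consequently, $\|s_p^2\hat\omega_p(X_p+s_p\,\cdot)-\omega_*\|_{L^1(\R^2)}\le C\sqrt{p-1}$ for some $X_p\in\R^2$ and $s_p>0$.

\medskip\noindent
(iii) (Kelvin--Hicks formula).
\begin{equation}\label{eq:KH}
W_p=\frac{\Gamma_p}{4\pi R_p}\left(\log\frac{8R_p}{\epsilon_p}-1+O(p-1)\right).
\end{equation}
\end{theorem}

This contains the main theorem of Abe and Woo \cite[Theorem 1.8]{AW}, which is stated for Steiner symmetric maximizers and has $o(\cdot)$ remainders. Their filament limit \cite[Theorem 1.7(ii)--(iv)]{AW} is a by-product.

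\begin{corollary}[Convergence to a vortex filament]\label{c:filament}
As $p\to1^+$,
\begin{equation}\label{eq:Iasym}
I_p=\frac1{24\pi^2e(p-1)}+\frac1{8\pi^2e}\left(\log(8\sqrt2\pi)-\frac23\right)+O(p-1).
\end{equation}
Moreover, $(p-1)W_p\to(24\pi^2e)^{-1}$ and $\Gamma_p\to(2\pi e^{2/3})^{-1}$. After translations in $z$, the measures $2\pi r^3\zeta_p\,dX$ and $2\pi r\zeta_p^p\,dX$ converge weakly to $\delta_{(0,e^{1/3})}$.
\end{corollary}

We do not treat the other topics of \cite{AW}, namely orbital stability, exponents away from $1$, and the topology of the core.

\subsection{Comparison with previous work}
The proof in \cite{AW} obtains maximizers by concentration--compactness \cite{Lio84} and computes their Lagrange multipliers from a Poho\v{z}aev identity in $\R^5$. A second concentration--compactness argument produces limit measures as $p\to1^+$, and sharp energy bounds for their atoms show that there is exactly one atom. The exponential bound on the core is then derived from its connectedness, which rests on Steiner symmetry and a second variation. A further integral identity determines $R_p$. Qin, Sim, and Woo \cite{QSW} have since adapted the atomic argument to planar dipoles. None of these steps is needed below.

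We keep several ideas of \cite{AW}: the superadditivity of the maximal energy, H\"older's inequality for the logarithmic potential on the core, the truncation of $\omega_*$ as a test profile, and the use of Jensen's inequality to compare the Casimir with the entropy. Averaging over cuts is borrowed from the work of Frank, Killip, and Nam \cite{FKN16} on the liquid drop model. Reading off multipliers from a scale-invariant quotient is familiar from Weinstein \cite{Wei83}. Solving first in bounded domains is standard for vortex rings \cite{FB74,FT81}, and the expansion of the energy of a thin ring is classical \cite{Lamb,Fra70,Saf70}.

\subsection{Ideas of the proof}
The main point is that exponential localization needs no sharp constant. It follows from the rough bound $I_p\gtrsim(p-1)^{-1}$.

This bound and the Euler--Lagrange equation confine the vorticity to a fixed strip $a\le r\le A$. They also show that every disk of radius $\rho=e^{-\theta p/(p-1)}$ centered in the core carries a fixed fraction of the Casimir, if $\theta$ is small. Suppose that two such disks are well separated. By superadditivity, the interaction across any circle separating them is then at least a fixed fraction of $I_p$. On average over such circles, however, the interaction is only $O(\log(1/\rho))$, which is smaller for small $\theta$. Thus the core has diameter at most $3\rho$. The same argument applies to maximizers in rectangles, and this gives existence.

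For a thin ring with radius $R$ and profile $\eta$, the quotient $\mathscr E_p$ is, up to a small error, an explicit constant times
\[
Le^{-2\tau L}\cdot e^{-\tau H_p[\eta]},\qquad L=\log(8R)-2+\Elog[\eta].
\]
Here $\tau\approx\frac32(p-1)$, and $H_p\ge H$ is a variant of the free energy. Moving the ring changes only the first factor, so a maximizer has $L\approx1/(2\tau)$. Comparison with $\omega_*$ then gives $H_p=O(p-1)$. The theorem follows from these two facts by algebra.

\subsection{Organization of the paper}
\begin{itemize}
\item In \S\ref{s:2}, we estimate the Green function, compute the energy of a thin ring, and bound $I_p$ from below.
\item In \S\ref{s:3}, we localize maximizers and deduce their existence.
\item In \S\ref{s:4}, we prove Theorem \ref{t:main} and Corollary \ref{c:filament}.
\end{itemize}

\section{Energy estimates}\label{s:2}

This section contains the estimates that do not depend on maximality. From now on, $1<p\le p_0$, where $p_0\le6/5$ is an absolute constant that is decreased finitely many times. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, are absolute unless stated otherwise. We write $\alpha=\alpha_p$, $\beta=\beta_p$, and
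\[
q=\frac p{p-1},\qquad \tau=\frac{3(p-1)}{5p-3},\qquad b=\log(8\sqrt2\pi)-\frac32.
\]
Then $q\ge6$, $\frac12\le\alpha<1$, and $\beta\ge p$. The quantities $\tau$, $1/q$, and $p-1$ are comparable, and
\begin{equation}\label{eq:exponents}
\alpha+\beta=2,\qquad 2\alpha=1+3\tau,\qquad \frac{\beta(p-1)}p=\tau,\qquad \frac1{2\tau}=\frac1{3(p-1)}+\frac56.
\end{equation}

\subsection{Green function estimates}

\begin{lemma}\label{l:green}
For distinct $X,Y\in\R^2_+$,
\begin{equation}\label{eq:Gbounds}
0<G\le\frac{r^2}{2|X-Y|},\qquad
G\le\frac{r^2r'^2}{4|X-Y|^3},\qquad
G\le Cr\log\left(2+\frac r{|X-Y|}\right).
\end{equation}
For $\zeta\ge0$ and $0<\rho\le1$,
\begin{align}
\int_{B_\rho(X)}G(X,Y)\omega(Y)\,dY&\le Cq\,r\sqrt{1+r}\;Q_p[\zeta\one_{B_\rho(X)}],\label{eq:near}\\
\int_{\R^2_+\setminus B_\rho(X)}G(X,Y)\omega(Y)\,dY&\le\frac{r^2}{8\pi\rho^3}P[\zeta].\label{eq:far}
\end{align}
\end{lemma}

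\begin{proof}
Let $D^2=(z-z')^2+(r-r'\cos\vartheta)^2+r'^2\sin^2\vartheta$. An integration by parts in \eqref{eq:G} gives
\begin{equation}\label{eq:Grep}
G=\frac{rr'}{2\pi}\int_0^\pi\frac{\cos\vartheta}D\,d\vartheta
=\frac{r^2r'^2}{2\pi}\int_0^\pi\frac{\sin^2\vartheta}{D^3}\,d\vartheta.
\end{equation}
The first two bounds in \eqref{eq:Gbounds} follow from $D\ge|X-Y|$ and $D\ge r'\sin\vartheta$. The third follows from the first if $|X-Y|\ge r/2$. Otherwise $r/2<r'<3r/2$, and it follows from \eqref{eq:F}.

The second bound gives \eqref{eq:far}. On $B_1(X)$, we have $r'\le1+r$ and
\[
G\le Cr\left(\log(2+r)+\log\frac1{|X-Y|}\right).
\]
Also, $\int_{B_1(0)}|\log|Y||^q\,dY=2\pi\int_0^\infty t^qe^{-2t}\,dt\le2\pi q^q$. By H\"older's inequality for the measure $r'dY$, the left-hand side of \eqref{eq:near} is at most
\[
Cr(1+r)^{1/q}\big(\log(2+r)+q\big)\,Q_p[\zeta\one_{B_\rho(X)}].
\]
Since $q\ge6$, this proves \eqref{eq:near}.
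\end{proof}

\subsection{Energy of thin rings}
For a bounded, compactly supported probability density $\eta$, we define
\[
H_p[\eta]=U[\eta]+\frac1{p-1}\log\int\eta^p\,dX.
\]
Jensen's inequality gives $\log\int\eta^{p-1}\eta\,dX\ge(p-1)\int\eta\log\eta\,dX$. Together with \eqref{eq:logHLS}, this yields
\begin{equation}\label{eq:Jensen}
H_p[\eta]\ge H[\eta]\ge0.
\end{equation}

\begin{lemma}[Thin rings]\label{l:thin}
There is an absolute constant $\delta_0>0$ with the following property. Let $\eta$ be a bounded probability density vanishing outside $B_\rho(0)$. Let $\Gamma,R>0$ and $z_0\in\R$, and assume that $\delta=\rho/R\le\delta_0$. Set
\[
\zeta(X)=\frac\Gamma r\,\eta\big(X-(z_0,R)\big),\qquad L=\log(8R)-2+\Elog[\eta].
\]
Then $L\ge2$, and
\begin{align}
E[\zeta]&=\tfrac12\Gamma^2RL\,e^{O(\delta)},\label{eq:thinE}\\
\mathscr E_p[\zeta]&=\frac L{8\pi^2}\exp\Big(\tau\big(2b-2L-H_p[\eta]\big)+O(\delta)\Big).\label{eq:thinQ}
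\end{align}
\end{lemma}

\begin{proof}
We take $\delta_0\le1/16$. For $X,Y$ in the support of $\zeta$, we have $r,r'=Re^{O(\delta)}$ and $|X-Y|\le2\delta R$. Hence
\[
\log\frac{8R}{|X-Y|}-2\ge\log64-2\ge2,
\]
and so $L\ge2$. By \eqref{eq:F}, $F(|X-Y|^2/rr')$ differs from the left-hand side by $O(\delta)$. Thus, if $\delta_0$ is small,
\[
2\pi G(X,Y)=R\left(\log\frac{8R}{|X-Y|}-2\right)e^{O(\delta)},
\]
and \eqref{eq:thinE} follows by integration.

Let $T=(p-1)^{-1}\log\int\eta^p\,dX$. Then
\[
P[\zeta]=2\pi\Gamma R^2e^{O(\delta)},\qquad
Q_p^p[\zeta]=2\pi\Gamma^pR^{1-p}e^{(p-1)T+O(\delta)}.
\]
By \eqref{eq:exponents}, $\alpha+\beta/p=2-\tau$ and $2\alpha-\tau=1+2\tau$. Therefore
\[
P[\zeta]^\alpha Q_p[\zeta]^\beta=4\pi^2\Gamma^2R\exp\Big(\tau\big(T+2\log R-\log2\pi\big)+O(\delta)\Big).
\]
The definitions of $H_p$, $U$, and $L$ give
\[
T+2\log R-\log2\pi=H_p[\eta]+2L+3-\log(128\pi^2)=H_p[\eta]+2L-2b.
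\]
Dividing \eqref{eq:thinE} by $P[\zeta]^\alpha Q_p[\zeta]^\beta$, we obtain \eqref{eq:thinQ}.
\end{proof}

\subsection{Sharp lower bound}
For $n\ge2$, let $\Omega_n=[-n,n]\times[1/n,n]$.

\begin{lemma}[Sharp lower bound]\label{l:lower}
There is an admissible $\zeta$, vanishing outside $\Omega_2$, such that
\begin{equation}\label{eq:lower}
\mathscr E_p[\zeta]\ge\frac{1}{16\pi^2e\tau}\exp\big(2b\tau-C\tau^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We use the probability density $\eta=(1+q^{-2})\,\omega_*\one_{B_q(0)}$. Since $\int\omega_*^p\,dX=\pi^{1-p}/(2p-1)$,
\[
\frac1{p-1}\log\int\eta^p\,dX\le\frac1q-\log\pi-\frac{\log(2p-1)}{p-1}\le-\log\pi-2+C\tau.
\]
Newton's theorem gives $\int\log|X-Y|\,\omega_*(Y)\,dY=\frac12\log(1+|X|^2)$. It follows that $U[\omega_*]=\log\pi+2$ and that $\int\big|\log|X-Y|\big|\,\omega_*(Y)\,dY\le C\log(2+|X|)$. Hence
\[
\big|U[\eta]-U[\omega_*]\big|\le Cq^{-2}+C\int_{|X|>q}\log(2+|X|)\,\omega_*(X)\,dX\le C\tau.
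\]
Thus $H_p[\eta]\le C\tau$ and $\Elog[\eta]=O(1)$.

We apply Lemma \ref{l:thin} with $\Gamma=1$, $z_0=0$, and $R$ chosen so that $L=1/(2\tau)$. Then $R\ge ce^{1/(2\tau)}$, so that $\delta=q/R\le C\tau^2$. Now \eqref{eq:thinQ} gives \eqref{eq:lower}. The dilate $\zeta(R\,\cdot)$ has the same quotient and vanishes outside $B_\delta((0,1))\subset\Omega_2$.
\end{proof}

\section{Structure and existence of energy maximizers}\label{s:3}

We now show that maximizers are thin rings. To obtain their existence from the same estimates, we allow a constraint on the support. Let $\Omega$ be either $\R^2_+$ or a dilate $\lambda\Omega_n$, with $\lambda>0$ and $n\ge2$. Let $I_p(\Omega)$ be the supremum of $\mathscr E_p$ over the admissible functions vanishing outside $\Omega$. This number is unchanged by dilations of $\Omega$, so Lemma \ref{l:lower} gives
\begin{equation}\label{eq:rough}
I_p(\Omega)\ge cq.
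\end{equation}
In \S\S\ref{s:EL}--\ref{s:diam}, $\zeta$ is a \emph{normalized maximizer in $\Omega$}. This means that $\zeta\ge0$ vanishes outside $\Omega$ and
\[
P[\zeta]=Q_p[\zeta]=1,\qquad E[\zeta]=I:=I_p(\Omega)<\infty.
\]
All constants, including $p_0$, are independent of $\Omega$ and $\zeta$.

\subsection{Euler--Lagrange equation}\label{s:EL}

\begin{lemma}\label{l:EL}
Almost everywhere in $\Omega$,
\begin{equation}\label{eq:EL}
\beta I\zeta^{p-1}=\big(\psi-\alpha Ir^2\big)_+.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l:green}, $\psi$ is locally bounded. Write $(f,h)=2\pi\int fh\,r\,dX$, and let $h\ge0$ be bounded with compact support in $\Omega$. For $t>0$,
\[
I+t(\psi,h)\le E[\zeta+th]\le I\,P[\zeta+th]^\alpha Q_p[\zeta+th]^\beta
=I+t\big(\alpha Ir^2+\beta I\zeta^{p-1},h\big)+o(t).
\]
Hence $f=\alpha Ir^2+\beta I\zeta^{p-1}-\psi$ is nonnegative a.e.\ in $\Omega$. Since $(f,\zeta)=\alpha I+\beta I-2I=0$, we have $f=0$ a.e.\ on $\{\zeta>0\}$. These two statements are equivalent to \eqref{eq:EL}.
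\end{proof}

We modify $\zeta$ on a null set so that \eqref{eq:EL} holds at every point of $\Omega$.

\subsection{Radial bounds for the vortex core}

\begin{lemma}[Radial bounds]\label{l:strip}
The function $\zeta$ is bounded, and there are absolute constants $0<a\le1\le A$ such that $\{\zeta>0\}\subset\{a\le r\le A\}$.
\end{lemma}

\begin{proof}
On $\{\zeta>0\}$, it follows from \eqref{eq:EL}, and from \eqref{eq:near} and \eqref{eq:far} with $\rho=1$, that
\[
\beta I\zeta^{p-1}+\alpha Ir^2=\psi\le Cq\,r\sqrt{1+r}+\frac{r^2}{8\pi}.
\]
By \eqref{eq:rough}, the last term can be absorbed on the left, and we obtain $\zeta^{p-1}+r^2\le Cr\sqrt{1+r}$. Hence $r\le A$ and $\zeta^{p-1}\le Cr$ on this set. In particular, $\zeta$ is bounded, and $\zeta\le1$ on $\{r\le2a\}$ for an absolute constant $a\in(0,1]$.

Now let $X$ satisfy $r\le a$. Then $\omega\le2a$ on $B_a(X)$. The first bound in \eqref{eq:Gbounds} and \eqref{eq:far} give
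\[
\psi(X)\le\int_{B_a(X)}\frac{ar^2}{|X-Y|}\,dY+\frac{r^2}{8\pi a^3}\le Cr^2.
\]
For $p$ close to $1$, this is less than $\alpha Ir^2$ by \eqref{eq:rough}. Thus $\zeta(X)=0$.
\end{proof}

\subsection{Exponential decay of the vortex-core diameter}\label{s:diam}

\begin{proposition}[Diameter of the core]\label{p:diam}
There is an absolute constant $\theta>0$ such that $\{\zeta>0\}$ has diameter at most $3e^{-\theta q}$.
\end{proposition}

\begin{proof}
Let $g(d)=\log(2+1/d)$. This function is decreasing, while $d\,g(d)$ is increasing. By Lemma \ref{l:strip}, \eqref{eq:Gbounds}, and $P[\zeta]=1$,
\begin{equation}\label{eq:instrip}
\Gamma[\zeta]\le\frac1{2\pi a^2},\qquad G(X,Y)\le Cg(|X-Y|)\quad\text{for }X,Y\in\{\zeta>0\}.
\end{equation}
Let $\rho=e^{-\theta q}$, with $\theta>0$ to be fixed. The constants below do not depend on $\theta$. For $p$ close to $1$, depending on $\theta$, we have $g(\rho)\le2\theta q$. Suppose that $\{\zeta>0\}$ contains points $X_1,X_2$ with $|X_1-X_2|\ge3\rho$.

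\medskip\noindent
(i) \textit{Each point carries a fixed part of the Casimir.}
Let $\nu_i=Q_p^p[\zeta\one_{B_\rho(X_i)}]$. We estimate $\psi(X_i)$ from below by \eqref{eq:EL} and \eqref{eq:rough}. For an upper bound, we use \eqref{eq:near} inside $B_\rho(X_i)$ and \eqref{eq:instrip} outside. This gives
\[
cq\le\alpha Ia^2\le\psi(X_i)\le Cq\,\nu_i^{1/p}+Cg(\rho)\le Cq\big(\nu_i^{1/p}+\theta\big).
\]
Hence $\nu_1,\nu_2\ge c_1$ for an absolute constant $c_1>0$, provided that $\theta$ is small.

\medskip\noindent
(ii) \textit{The interaction across every cut is large.}
For $\rho<t<2\rho$, let
\[
\chi_t=\one_{B_t(X_1)},\qquad \mu=P[\zeta\chi_t],\qquad \nu=Q_p^p[\zeta\chi_t].
\]
The disk $B_t(X_1)$ contains $B_\rho(X_1)$ and does not meet $B_\rho(X_2)$, so $\nu\ge c_1$ and $1-\nu\ge c_1$. Both $\zeta\chi_t$ and $\zeta(1-\chi_t)$ are competitors for $I$. Using $\alpha\ge1/2$, $\beta/p\ge1$, and the Cauchy--Schwarz inequality, we find
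\begin{align*}
E[\zeta\chi_t]+E[\zeta(1-\chi_t)]
&\le I\big(\sqrt\mu\,\nu+\sqrt{1-\mu}\,(1-\nu)\big)\\
&\le I\sqrt{1-2\nu(1-\nu)}\le I(1-c_1^2).
\end{align*}
Subtracting this from $E[\zeta]=I$ yields
\begin{equation}\label{eq:cut}
c_1^2I\le\pi\iint G(X,Y)\,|\chi_t(X)-\chi_t(Y)|\,\omega(X)\omega(Y)\,dXdY.
\end{equation}

\medskip\noindent
(iii) \textit{The average interaction is small.}
The radii $t$ for which $\chi_t(X)\ne\chi_t(Y)$ form an interval of length at most $d=|X-Y|$. Hence the average of $|\chi_t(X)-\chi_t(Y)|$ over $\rho<t<2\rho$ is at most $\min\{1,d/\rho\}$. By the monotonicity of $g(d)$ and $d\,g(d)$,
\[
\min\{1,d/\rho\}\,g(d)\le g(\rho)\quad\text{for all }d>0.
\]
Averaging \eqref{eq:cut} over $t$ and using \eqref{eq:instrip}, we obtain $c_1^2I\le Cg(\rho)\le C\theta q$. For a sufficiently small absolute constant $\theta$, this contradicts \eqref{eq:rough}.
\end{proof}

\subsection{Existence of maximizers}

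\begin{proposition}[Existence]\label{p:exist}
The supremum $I_p$ is finite and attained. Every $\zeta\in S_p$ generates a vortex ring traveling at the speed $W_p=2\alpha I_p$.
\end{proposition}

\begin{proof}
We first show that $I_p(\Omega_n)$ is finite and attained. In this paragraph, $C$ may depend on $n$ and $p$. Let $\zeta$ vanish outside $\Omega_n$, with $Q_p[\zeta]=1$. Then $P[\zeta]\le C$ by H\"older's inequality, and $\psi\le C$ on $\Omega_n$ by Lemma \ref{l:green}. Hence $E[\zeta]\le CP[\zeta]$ and
\[
\mathscr E_p[\zeta]\le CP[\zeta]^{1-\alpha}\le C.
\]
Take a maximizing sequence with $Q_p[\zeta_k]=1$. Since $\alpha<1$, the numbers $P[\zeta_k]$ are bounded away from zero. Along a subsequence, $\zeta_k\rightharpoonup\zeta$ in $L^p(\Omega_n)$, so that $P[\zeta_k]\to P[\zeta]>0$ and $Q_p[\zeta]\le1$. Since $G(X,\cdot)\in L^q(\Omega_n)$, the stream functions converge pointwise on $\Omega_n$. They are uniformly bounded there, so they also converge in $L^q(\Omega_n)$. Thus $E[\zeta_k]\to E[\zeta]$, and $\zeta$ attains $I_p(\Omega_n)$.

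After rescaling, this function is a normalized maximizer in a dilate of $\Omega_n$. By Lemma \ref{l:strip} and Proposition \ref{p:diam}, it vanishes outside a disk of radius $a/2$ centered at some $(z_0,r_0)$ with $r_0\ge a$. A translation in $z$ and a dilation move this disk into $B_{1/2}((0,1))\subset\Omega_2$ without changing $\mathscr E_p$. Therefore $I_p(\Omega_n)\le I_p(\Omega_2)$ for every $n$. For any admissible $\zeta$, monotone convergence gives $\mathscr E_p[\zeta\one_{\Omega_n}]\to\mathscr E_p[\zeta]$. We conclude that $I_p=I_p(\Omega_2)$, which is finite and attained.

Every $\zeta\in S_p$ is now a normalized maximizer in $\R^2_+$. It is therefore bounded and compactly supported in $\R^2_+$, and $\psi\in C^1(\R^2_+)$. By \eqref{eq:EL}, $\zeta$ is a $C^1$ function of $\psi-W_pr^2/2$. The latter is the stream function of $u-W_pe_z$, where $u=r^{-1}(\partial_r\psi\,e_z-\partial_z\psi\,e_r)$ is the velocity. Hence $(u-W_pe_z)\cdot\nabla\zeta=0$, and $\zeta(z-W_pt,r)$ solves the axisymmetric Euler equation $\zeta_t+u\cdot\nabla\zeta=0$.
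\end{proof}

\begin{remark}
By \eqref{eq:Grep}, $G$ is a decreasing function of $|z-z'|$. By the one-dimensional Riesz rearrangement inequality, Steiner symmetrization in $z$ maps $S_p$ into itself. Thus the symmetric maximizers considered in \cite{AW} exist. We do not use this fact.
\end{remark}

\section{Core profile and Kelvin--Hicks formula}\label{s:4}

It remains to apply Lemma \ref{l:thin} to a maximizer $\zeta_p\in S_p$. The constraint $P[\zeta_p]=1$ can be written as $\int r^2\hat\omega_p\,dX=R_p^2$. Hence $R_p$ lies between the infimum and the supremum of $r$ on $\{\zeta_p>0\}$, and $a\le R_p\le A$. By Proposition \ref{p:diam}, there is $z_p\in\R$ such that
\begin{equation}\label{eq:support}
\{\zeta_p>0\}\subset B_\rho\big((z_p,R_p)\big),\qquad \rho=6e^{-\theta q}.
\end{equation}
Thus Lemma \ref{l:thin} applies to $\zeta_p$, with
\[
\eta=\hat\omega_p\big(\cdot+(z_p,R_p)\big),\qquad
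\delta=\frac\rho{R_p}=O(e^{-\theta q}),\qquad
L=L_p:=\log(8R_p)-2+\Elog[\hat\omega_p].
\]

\subsection{Refined asymptotics}

\begin{lemma}\label{l:refined}
We have
\begin{gather}
L_p=\frac1{2\tau}+O(e^{-cq}),\label{eq:Lp}\\
0\le H[\hat\omega_p]\le C\tau,\label{eq:Hsmall}\\
I_p=\frac1{16\pi^2e\tau}\exp\big(2b\tau+O(\tau^2)\big).\label{eq:Isharp}
\end{gather}
\end{lemma}

\begin{proof}
For $|t|\le1$, we place the same profile $\eta$ at the radius $R_pe^t$. This replaces $L_p$ by $L_p+t$ and $\delta$ by $\delta e^{-t}$. Since $\zeta_p$ maximizes $\mathscr E_p$, formula \eqref{eq:thinQ} gives
\[
\log\left(1+\frac t{L_p}\right)-2\tau t\le C\delta.
\]
Using $L_p\ge2$ and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we get $t(L_p^{-1}-2\tau)\le t^2+C\delta$. The choices $t=\pm\sqrt\delta$ yield $|L_p^{-1}-2\tau|\le C\sqrt\delta$. Since $\sqrt\delta$ is exponentially small in $q$ and $\tau$ is comparable to $1/q$, this proves \eqref{eq:Lp}.

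Substituting \eqref{eq:Lp} into \eqref{eq:thinQ}, we obtain
\[
I_p=\frac1{16\pi^2e\tau}\exp\big(2b\tau-\tau H_p[\hat\omega_p]+O(e^{-cq})\big).
\]
Comparison with \eqref{eq:lower} gives $H_p[\hat\omega_p]\le C\tau$. Now \eqref{eq:Hsmall} and \eqref{eq:Isharp} follow from \eqref{eq:Jensen}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
The existence and the stated properties of maximizers were proved in \S\ref{s:3}. Assertion (ii) follows from \eqref{eq:Hsmall} and \eqref{eq:logHLS}.

Since $\Gamma_p=(2\pi R_p^2)^{-1}$, formula \eqref{eq:thinE} reads
\begin{equation}\label{eq:IGL}
I_p=\frac{\Gamma_p}{4\pi R_p}L_p\,e^{O(\delta)}=\frac{L_p}{8\pi^2R_p^3}\,e^{O(\delta)}.
\end{equation}
Inserting \eqref{eq:Lp} and \eqref{eq:Isharp}, we find $3\log R_p=1-2b\tau+O(\tau^2)$. As $\tau=\frac32(p-1)+O((p-1)^2)$, this is \eqref{eq:Rp}.

The definitions of $H$ and $\epsilon$ give $\Elog=-\log\epsilon-\frac12-\frac12H$. Hence
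\begin{equation}\label{eq:Leps}
\log\frac{8R_p}{\epsilon_p}=L_p+\frac52+\frac12H[\hat\omega_p].
\end{equation}
By \eqref{eq:Rp}, \eqref{eq:Lp}, \eqref{eq:Hsmall}, and \eqref{eq:exponents},
\[
\log\epsilon_p=\log8+\frac13-\left(\frac1{3(p-1)}+\frac56\right)-\frac52+O(p-1)
=\log8-3-\frac1{3(p-1)}+O(p-1).
\]
This proves \eqref{eq:epsp} and completes (i).

Finally, $W_p=(1+3\tau)I_p$ by \eqref{eq:exponents}, and $3\tau L_p=\frac32+O(e^{-cq})$ by \eqref{eq:Lp}. It follows from \eqref{eq:IGL} and \eqref{eq:Leps} that
\[
W_p=\frac{\Gamma_p}{4\pi R_p}\left(L_p+\frac32+O(e^{-cq})\right)
=\frac{\Gamma_p}{4\pi R_p}\left(\log\frac{8R_p}{\epsilon_p}-1-\frac12H[\hat\omega_p]+O(e^{-cq})\right).
\]
By \eqref{eq:Hsmall}, this proves \eqref{eq:KH}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:filament}]
By \eqref{eq:Isharp}, $8\pi^2e\,I_p=(2\tau)^{-1}+b+O(\tau)$, which is \eqref{eq:Iasym} by \eqref{eq:exponents}. The limits of $(p-1)W_p$ and $\Gamma_p$ follow from $W_p=(1+3\tau)I_p$ and \eqref{eq:Rp}. The two measures have total mass one. By \eqref{eq:support} and \eqref{eq:Rp}, their supports shrink to $(0,e^{1/3})$ after translation by $-z_p$.
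\end{proof}

\end{document}
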